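\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\PP{\mathbb P}\def\A{\mathbb A}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\fZ{\mathfrak Z}
\def\F{\mathcal F}\def\M{\mathcal M}\def\cZ{\mathcal Z}\def\cO{\mathcal O}
\def\T{\mathcal T}\def\W{\mathcal W}\def\cL{\mathcal L}
\def\bd{\mathbf d}\def\bm{\mathbf m}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Laumon spaces of types $D$ and $E$ and the minimal representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

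\begin{abstract}
We construct smooth analogues of Laumon spaces for the simple Lie algebras $\g$ of types $D$ and $E$, and prove that their equivariant $K$--theory is the minimal representation of $U_q(\g)$. These spaces resolve the varieties of factored solutions to a three-term equation in polynomials. We deduce that the intersection cohomology of the latter varieties computes the weight multiplicities of the minimal representation.
\end{abstract}

\maketitle

\section{Introduction}

Laumon spaces are moduli spaces of flags of vector bundles on $\PP^1$, framed at $\infty$. Their role in representation theory rests on three facts. They are smooth. They are small resolutions of the zastava spaces of $SL_n$, by a theorem of Kuznetsov \cite{K}. Finally, their equivariant $K$--theory is an irreducible $U_q(\mathfrak{sl}_n)$--module, the universal Verma module \cite{BF}, on which the whole quantum loop algebra acts \cite{T}. The corresponding identification for $\widehat{\mathfrak{gl}}_n$ was conjectured by Kuznetsov and proved by Negu\c t \cite{N}.

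All these results concern type $A$. In other types there is no evaluation homomorphism, so one cannot expect the quantum loop algebra to act on a Verma module. We will show that the three facts nevertheless survive in types $D$ and $E$, once the Verma module is replaced by the minimal representation.

Let $\g$ be of type $D_n$, $E_6$, $E_7$ or $E_8$. Its Dynkin diagram has a branch vertex $*$ and three arms, whose lengths (counting $*$) are respectively:
\[
(p_1,p_2,p_3)=(2,2,n-2),\quad (2,3,3),\quad (2,3,4),\quad (2,3,5).
\]
The \textbf{minimal representation} is the irreducible module $L$ of highest weight $-\omega_*$. Its annihilator is the Joseph ideal \cite{J}, and it quantizes the minimal nilpotent orbit. We write $L_q$ for the irreducible $U_q(\g)$--module with the same highest weight.

Let $E$ be a general representation of the affine Dynkin quiver of $\g$ whose dimension vector is the minimal imaginary root. Our Laumon spaces $\M_\bd$ parametrize representations of this quiver in vector bundles on $\PP^1$, whose fiber at $\infty$ is $E$ (Definition \ref{def:laumon}). The degree $\bd$ runs over the root lattice of $\g$. Let $K$ be the localized $\C^*$--equivariant $K$--theory of $\bigsqcup_\bd\M_\bd$.

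\begin{theorem}\label{thm:main}
The spaces $\M_\bd$ are smooth and quasi-projective, and Hecke correspondences define an action of the quantum loop algebra $U_q(L\g)$ on $K$. The restriction of this action to $U_q(\g)$ is irreducible. Up to twisting by a braid group automorphism, it is the minimal representation $L_q$.
\end{theorem}

The varieties which replace zastava spaces are elementary. Fix non-zero numbers $c_1,c_2,c_3$ with sum $0$. Let $\bm=(m_{a,k})_{1\le a\le3,\,1\le k\le p_a}$ be integers such that $d=\sum_k m_{a,k}$ does not depend on $a$, and set:
\begin{equation}\label{eqn:zastava}
\cZ_\bm=\Big\{P_{a,k}\in\C[x]\text{ monic of degree }m_{a,k}\ \Big|\ \sum_{a=1}^3c_a\prod_{k=1}^{p_a}P_{a,k}=0\Big\}.
\end{equation}
For $E_8$, this is a linear relation between a product of two, a product of three and a product of five polynomials. The lattice of such $\bm$ is identified with the root lattice in \eqref{eqn:m}, and the ratio $(c_1:c_2:c_3)$ is the modulus of $E$.

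\begin{theorem}\label{thm:ic}
If $\bm$ corresponds to $\bd$, there is a small resolution $\pi:\M_\bd\to\cZ_\bm$. The intersection cohomology of $\cZ_\bm$ vanishes in odd degrees, and:
\[
\dim IH^*(\cZ_\bm)=\text{the multiplicity of the weight }-\omega_*-\bd\text{ in }L.
\]
\end{theorem}

For example, let $\g=D_4$ and all $m_{a,k}=1$. Then $\cZ_\bm$ is the product of $\A^1$ with a three-dimensional quadric cone, and the multiplicity is $2$.

Let us describe the closest earlier work. The principle that quantized Coulomb branches act on the cohomology of based quasimaps is due to Bullimore, Dimofte, Gaiotto, Hilburn and Kim \cite{BDGHK}. For our quiver, the Coulomb branch is the closure of the minimal nilpotent orbit \cite{BFN}. Hilburn, Kamnitzer and Weekes \cite{HKW} construct such actions in homology for arbitrary gauge theories. The spaces $\M_\bd$ and the map $\pi$ are instances of their general definitions. Related constructions, which use potentials and critical cohomology, appear in \cite{Ta,BT,VV}. What we add is that these particular spaces are smooth, together with the identification of their $K$--theory and of $IH^*(\cZ_\bm)$.

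In \cite{N}, the module is identified by counting isolated torus fixed points. Here there is no framing torus and the fixed points are not isolated. We use instead:
\begin{itemize}
\item a resolution of the diagonal of the fixed loci, as done for rigid representations in \cite{CEFR,M}. It lets us compute the action on tautological classes, following \cite{N};
\item a computation of the Euler characteristics of all the fixed loci at once, by diagonalizing one element of the loop group of $\g$.
\end{itemize}

We do not prove an affine version of these theorems. For $(p_1,p_2,p_3)=(3,3,3)$, $(2,4,4)$, $(2,3,6)$, we expect $IH^*(\cZ_\bm)$ to compute the irreducible modules of highest weight $-\Lambda_*$ over $\widehat E_6,\widehat E_7,\widehat E_8$, whose characters are studied in \cite{BKK}.

\section{The affine quiver and the quantum loop algebra}

\subsection{}
Let $I$ and $\widehat I=I\sqcup\{0\}$ be the vertex sets of the finite and affine Dynkin diagrams. Orient the affine diagram so that every vertex is a source or a sink, and $0$ is a source. Put $\varepsilon_i=0$ for sources and $\varepsilon_i=1$ for sinks. Let $\delta=\sum\delta_i\alpha_i$ be the minimal imaginary root. Then $\delta_0=1$, and $\sum\delta_i=h$ is the Coxeter number. We identify the root lattice $\Z^I$ with $\Z^{\widehat I}/\Z\delta$. The Euler form:
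\[
\langle\beta,\gamma\rangle=\sum_i\beta_i\gamma_i-\sum_{i\to j}\beta_i\gamma_j
\]
is unimodular, and its symmetrization is the Cartan form $(\cdot,\cdot)$. Hence $\langle\beta,\beta\rangle\ge1$ unless $\beta\in\Z\delta$. The \textbf{defect} is the linear function:
\begin{equation}\label{eqn:defect}
\partial(\beta)=\langle\delta,\beta\rangle=-\langle\beta,\delta\rangle=(\omega,\beta),\qquad\text{where}\quad 2\omega=\sum_{i\text{ source}}\delta_i\alpha_i .
\end{equation}
Thus $\partial_i:=\partial(\alpha_i)$ equals $\delta_i$ for a source and $-\delta_i$ for a sink.

\subsection{}\label{sub:tame}
For representations $M,M'$ of the quiver, the standard complex:
\[
C(M,M')=\Big[\,C^0=\bigoplus_i\Hom(M_i,M_i')\longrightarrow C^1=\bigoplus_{i\to j}\Hom(M_i,M'_j)\,\Big]
\]
has kernel $\Hom(M,M')$ and cokernel $\Ext^1(M,M')\cong\Hom(M',\tau M)^*$, where $\tau$ is the Auslander--Reiten translate. A representation is regular if all its indecomposable summands have defect $0$. We use the following classical facts \cite{DR,CB}.
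\begin{itemize}
\item Regular representations form an abelian category, whose indecomposable objects are uniserial.
\item Its simple objects are three $\tau$--orbits $S_{a,1},\dots,S_{a,p_a}$ ($a=1,2,3$) and a one-parameter family of representations of dimension $\delta$, called homogeneous.
\item The vectors $\dim S_{a,k}$ generate $\ker\partial\subset\Z^{\widehat I}$. Each orbit sums to $\delta$, and there are no other relations. The roots of $\g$ orthogonal to $\omega$ form a system of type $A_{p_1-1}\times A_{p_2-1}\times A_{p_3-1}$.
\item If $E$ is simple homogeneous, then $\tau E\cong E$ and $\Hom(E,E)\cong\Ext^1(E,E)\cong\C$. Its non-zero proper subrepresentations have negative defect.
\end{itemize}
We fix such an $E$ from now on.

Choose a second system of positive roots of $\g$, for which $\omega$ is dominant, and denote its simple roots by $\alpha'_k$. Fundamental weights $\omega_k$, simple reflections $s_k$, the vector $\rho$, the Weyl denominator $R$ and the module $L$ will always refer to this second system. By the third fact above, $\omega$ is a positive multiple of $\omega_*$. Since $\partial_0=1$, we have $\omega=\omega_*$.

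\subsection{}
Let $\Rep=C^1(E,E)$ be the space of representations of dimension $\delta$. It is acted on by $G=\prod_{i\in I}GL(E_i)$. Let $\phi_{a,k}(M)$ be the determinant of the differential of $C(S_{a,k},M)$, normalized by $\phi_{a,k}(E)=1$. It vanishes if and only if $\Hom(S_{a,k},M)\ne0$. By the theorem of Skowro\'nski and Weyman \cite{SW}:
\[
X:=\operatorname{Spec}\C[\Rep]^{[G,G]}=\Big\{(\phi_{a,k})\ \Big|\ \sum_{a=1}^3c_a\prod_k\phi_{a,k}=0\Big\}
\]
for some non-zero constants $c_a$. Evaluation at $E$ gives $c_1+c_2+c_3=0$, and all such ratios occur as $E$ varies. Since the Euler form is unimodular, the map:
\begin{equation}\label{eqn:m}
\bd\mapsto\bm,\qquad m_{a,k}=\langle\dim S_{a,k},\bd\rangle
\end{equation}
identifies the root lattice with $\Hom(\ker\partial,\Z)$, which is the lattice of the Introduction. We have $d=\partial(\bd)$. It follows that $A=G/[G,G]$ is the torus of those rescalings of the $\phi_{a,k}$ which multiply the three products by the same factor.

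Let $X^\circ\subset X$ and $\Rep^\circ\subset\Rep$ be the loci where at most one $\phi_{a,k}$ vanishes.

\begin{proposition}\label{prop:open}
The map $[\Rep^\circ/G]\to[X^\circ/A]$ is an isomorphism, and all stabilizers are trivial.
\end{proposition}

\begin{proof}
The torus $A$ acts freely on $X^\circ$. The quotient is the line $\PP^1$ of ratios of the three products, in which the point where the $a$--th product vanishes is repeated $p_a$ times.

A non-regular $M\in\Rep$ has a summand of positive defect, so all three products vanish at $M$. Hence $M\in\Rep^\circ$ is either simple homogeneous, or the unique uniserial regular representation of dimension $\delta$ with a given socle $S_{a,k}$. In both cases $\Hom(M,M)=\C$, so the stabilizer in $G$ is trivial. Homogeneous representations are stable with respect to $\partial$, so over them our map is an isomorphism by geometric invariant theory. Each remaining point of $[X^\circ/A]$ has a single orbit above it, cut out by one $\phi_{a,k}$. This polynomial is irreducible, because its factors would be semi-invariants. So the map is bijective and \'etale.
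\end{proof}

\subsection{}\label{sub:gklo}
The quantum loop algebra $U_q(L\g)$ over $\C(q)$ has Drinfeld generators $e_{i,k}$, $f_{i,k}$ ($i\in I$, $k\in\Z$) and the coefficients of the series $\psi_i^\pm(z)$. Its subalgebra $U_q(\g)$ is generated by $e_{i,0}$, $f_{i,0}$ and $\psi^+_i(\infty)^{\pm1}$. We will only use the relations through the following representation.

Take variables $w_{ir}$ for $i\in I$ and $1\le r\le\delta_i$. Let $\Lambda$ be the ring of Laurent polynomials in these variables over $\C(q)$ which are symmetric for each $i$, with the following square roots adjoined:
\[
\kappa_i=\prod_r(q^{-\varepsilon_i}w_{ir})^{1/2}.
\]
Set $w_{01}=\kappa_0=1$. Let $D_{ir}$ be the substitution $w_{ir}\mapsto q^2w_{ir}$, $\kappa_i\mapsto q\kappa_i$. Write $W_i(z)=\prod_r(1-w_{ir}/z)$. By \cite[Theorem 7.1]{FT}, which goes back to Gerasimov, Kharchev, Lebedev and Oblezin, the operators:
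\begin{align}
e_{i,k}&=\frac{q^{-\partial_i}\kappa_i^2\prod_{j\to i}\kappa_j^{-1}}{q-q^{-1}}\sum_r w_{ir}^k\,\frac{\prod_{j\to i}W_j(q^{-1}w_{ir})}{\prod_{s\ne r}(1-w_{is}/w_{ir})}\,D_{ir}^{-1}\label{eqn:e}\\
f_{i,k}&=\frac{\prod_{i\to j}\kappa_j^{-1}}{1-q^2}\sum_r(q^2w_{ir})^k\,\frac{\prod_{i\to j}W_j(qw_{ir})}{\prod_{s\ne r}(1-w_{is}/w_{ir})}\,D_{ir}\label{eqn:f}\\
\psi_i^\pm(z)&=q^{-\partial_i}\kappa_i^2\,\frac{\prod_{j\sim i}\kappa_j^{-1}W_j(q^{-1}z)}{W_i(z)W_i(q^{-2}z)}\qquad\text{expanded in }z^{\mp1}\label{eqn:psi}
\end{align}
define an action of $U_q(L\g)$ on $\Lambda$. Here $j$ runs over $\widehat I$, and the vertex $0$ is the framing of \cite{FT}. We have rescaled the generators of \cite{FT} by constants, so that $\psi_i^+(\infty)\psi_i^-(0)=1$.

We will recognize the minimal representation by the following criterion, which is proved in the Appendix.

\begin{proposition}\label{prop:criterion}
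Let $V=\bigoplus_{\partial(\bd)\ge0}V_\bd$ be a $U_q(\g)$--module, where $V_\bd$ has weight $-\omega-\bd$. Assume that:
\begin{gather}
\sum_{\partial(\bd)\le m}\dim V_\bd=O(m^{h-1}),\label{eqn:growth}\\
R\cdot\ch V=\frac12\sum_{\sigma\in W}(-1)^\sigma(\omega,\sigma\alpha'_*)\,y^{\sigma(\rho-\omega)},\label{eqn:char}
\end{gather}
where $W$ is the Weyl group. Then $\ch V=\ch L$, and $V$ is the twist of $L_q$ by a braid group automorphism.
\end{proposition}

\section{Laumon spaces}

\begin{definition}\label{def:laumon}
For $\bd\in\Z^I$, the \textbf{Laumon space} $\M_\bd$ parametrizes the following data $\F$: vector bundles $\F_i$ on $\PP^1$ of rank $\delta_i$ and degree $-d_i$, with $\F_0=\cO$; a map $\F_i\to\F_j$ for each arrow $i\to j$; and an isomorphism of representations $\F|_\infty\cong E$.
\end{definition}

The framing identifies $\det\F_i$ with $\cO(-d_i)$. Hence $P_{a,k}=\phi_{a,k}(\F)$ is a monic polynomial of degree $m_{a,k}$ in the coordinate $x$. Writing $F_a=\prod_kP_{a,k}$, we get maps:
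\[
\M_\bd\xrightarrow{\ \pi\ }\cZ_\bm\longrightarrow\A^{2d}=\Big\{(F_1,F_2,F_3)\text{ monic of degree }d\ \Big|\ \sum c_aF_a=0\Big\}.
\]
If some $m_{a,k}<0$, the first two spaces are empty. Otherwise, the second map is finite and flat. Proposition \ref{prop:open} has the following consequence:
\begin{itemize}
\item[$(\star)$] two points $\F,\F'$ in the same fiber of $\pi$ are canonically isomorphic away from the roots of $F_1F_2F_3$, compatibly with $\det\F_i=\det\F_i'$.
\end{itemize}

\begin{proposition}\label{prop:proper}
The map $\pi$ is projective, and it is an isomorphism over a dense open subset of $\cZ_\bm$.
\end{proposition}

\begin{proof}
Let $\theta$ be a generic stability condition close to $\partial$. As $\delta$ is indivisible, $\theta$--semistable points of $\Rep$ are stable and have trivial stabilizers. They are regular, and they include $E$. The affine quotient of $\Rep$ by $G$ is a point. Therefore, by \cite[Section 7.2]{CKM}, the maps $\PP^1\to[\Rep/G]$ of a given degree which are generically $\theta$--stable form a proper algebraic space.

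The three products do not all vanish at a regular representation. So this proper space maps to the projective space of triples $(F_1,F_2,F_3)$, and $\M_\bd$ is the preimage of the locally closed subset $\A^{2d}$. Thus $\pi$ is proper. By $(\star)$, each fiber of $\pi$ maps injectively to a product of affine Grassmannians of $[G,G]$. The line bundle $\bigotimes_i\det R\Gamma(\F_i)^{-1}$ is therefore ample on the fibers, and $\pi$ is projective.

By Proposition \ref{prop:open}, $\pi$ is an isomorphism over the locus where $F_1F_2F_3$ has simple roots. This locus is dense in $\A^{2d}$, hence in $\cZ_\bm$ by flatness.
\end{proof}

\subsection{}\label{sub:fixed}
Let $\C^*$ act on $\PP^1$ so that the function $x$ has weight $q^{-2}$. The induced action contracts $\cZ_\bm$ to the point $o$ where $P_{a,k}=x^{m_{a,k}}$. Since $\pi$ is proper, every point of $\M_\bd$ flows to a fixed point.

A fixed point is an equivariant $\F$ with trivial action on $\F|_\infty$. It equals $E\otimes\cO$ away from $0$, and so it is determined by:
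\[
\Gamma(\A^1,\F)=\bigoplus_{j\in\Z}E_j\,x^j\subset E[x^{\pm1}].
\]
Here and below, $E_\bullet=(E_j)_{j\in\Z}$ denotes an increasing filtration of $E$ by subrepresentations, running from $0$ to $E$. The degree of $\F$ is:
\begin{equation}\label{eqn:degree}
\bd=\sum_j j\dim(E_j/E_{j-1})\equiv-\sum_{0\ne E_j\ne E}\dim E_j\pmod\delta .
\end{equation}
The condition $d_0=0$ fixes the filtration among its shifts. Thus the fixed points of $\bigsqcup\M_\bd$ are the finite weakly increasing chains of non-zero proper subrepresentations of $E$. The fixed locus is a disjoint union of quiver flag varieties $\Fl$, one for each sequence of dimension vectors.

\begin{lemma}\label{lem:key}
Let $E_\bullet$ and $E'_\bullet$ be filtrations with the same dimension vectors. Then the elements of $C^1(E,E)$ which send $E_j$ to $E'_j$ for all $j$ surject onto $\Ext^1(E,E)$.
\end{lemma}

\begin{proof}
Let $M$ be the first non-zero term of $E'_\bullet$. The elements in question include all of $C^1(E,M)$. The cokernel of $\Ext^1(E,M)\to\Ext^1(E,E)$ is $\Ext^1(E,E/M)$, which is dual to $\Hom(E/M,\tau E)\cong\Hom(E/M,E)$. This is zero, since every non-zero endomorphism of $E$ is invertible.
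\end{proof}

\begin{proposition}\label{prop:smooth}
The space $\M_\bd$ is smooth, of pure dimension $2d=2\partial(\bd)$.
\end{proposition}

\begin{proof}
The complex of bundles $C(\F,\F)$ on $\PP^1$ has kernel $\cO$. Its cokernel $\T$ has rank $1$ and degree $\langle\delta,\bd\rangle-\langle\bd,\delta\rangle=2d$. Deformations of $\F$ are given by $H^0(\T(-\infty))$ and obstructions lie in $H^1(\T(-\infty))$. It suffices to show that the latter group vanishes. The locus where it does not is closed and $\C^*$--invariant, so we may assume that $\F$ is a fixed point $E_\bullet$.

An element of $C^1(E,E)$ which preserves $E_\bullet$ defines a global section of $\T$. By Lemma \ref{lem:key}, we may choose it with non-zero class in $\Ext^1(E,E)$. Then the section is not torsion. So the line bundle $\T/\text{torsion}$ has degree $\ge0$, and $H^1(\T(-\infty))=0$.
\end{proof}

\subsection{}
Let $K_\bd=K_{\C^*}(\M_\bd)\otimes_{\Z[q^{\pm1}]}\C(q)$ and $K=\bigoplus_\bd K_\bd$. The \textbf{tautological bundles} are $\W_i=q^{\varepsilon_i}\F_i|_0$. Since $\det\F_i|_0=q^{-2d_i}$, there is a homomorphism:
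\begin{equation}\label{eqn:kirwan}
\Lambda\to K_\bd,\qquad\varphi\mapsto\overline\varphi
\end{equation}
which sends the $w_{ir}$ to the Chern roots of $\W_i$, and $\kappa_i$ to $q^{-d_i}$.

\begin{proposition}\label{prop:gen}
The map \eqref{eqn:kirwan} is surjective. The space $\M_\bd$ has no odd cohomology, and:
\[
\dim K_\bd=\dim H^*(\M_\bd)=\sum_{\Fl\subset\M_\bd}\chi(\Fl).
\]
\end{proposition}

\begin{proof}
Each $\Fl$ is projective, and it is smooth by Proposition \ref{prop:smooth}. On $\Fl\times\Fl$, let $\overline C^{\,0}$ and $\overline C^{\,1}$ be the quotients of the trivial bundles $C^0(E,E)$ and $C^1(E,E)$ by the subbundles of maps sending $E_\bullet$ to $E'_\bullet$. By Lemma \ref{lem:key}, the differential $\overline C^{\,0}\to\overline C^{\,1}$ is surjective, so its kernel is a vector bundle. Along the diagonal, this kernel is the tangent bundle of $\Fl$, hence its rank is $\dim\Fl$. The identity of $E$ gives a section of the kernel, whose zero scheme is the diagonal.

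The Koszul complex now expresses the class of the diagonal as $\sum a_s\boxtimes b_s$, where $a_s,b_s$ are Laurent polynomials symmetric in the Chern roots of each bundle $(E_j/E_{j-1})_i$. Consequently the $a_s$ span $K(\Fl)$, and the Euler pairing is non-degenerate. In the same way, their Chern characters span $H^*(\Fl)$. So $\Fl$ has no odd cohomology, and $K(\Fl)\otimes\C\cong H^*(\Fl)$. The numerical claims follow from the localization theorem $K_\bd\cong\bigoplus K(\Fl)\otimes\C(q)$ and the Bia\l ynicki-Birula decomposition.

On $\Fl$ we have $\W_i=\sum_jq^{\varepsilon_i-2j}(E_j/E_{j-1})_i$. Modulo nilpotents, the polynomials $W_i(z)$ therefore determine the dimension vectors of $E_\bullet$. So the image of \eqref{eqn:kirwan} contains the idempotent of each $\Fl$. The factors of $W_i(z)$ which correspond to different $j$ are coprime. By Hensel's lemma, their coefficients also lie in the image, and we have seen that these generate $K(\Fl)\otimes\C(q)$.
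\end{proof}

We can now state the two results which imply Theorem \ref{thm:main}. The first is proved in Section \ref{sec:corr}, and the second in the Appendix.

\begin{theorem}\label{thm:act}
There is a unique action of $U_q(L\g)$ on $K$ such that, for all $\varphi\in\Lambda$:
\[
e_{i,k}\,\overline\varphi=\overline{e_{i,k}\varphi},\qquad f_{i,k}\,\overline\varphi=\overline{f_{i,k}\varphi},\qquad\psi_i^\pm(z)\,\overline\varphi=\overline{\psi_i^\pm(z)\varphi},
\]
where these operators change $\bd$ by $-\alpha_i$, $\alpha_i$ and $0$, respectively. The operators $e_{i,k}$ and $f_{i,k}$ are given by Hecke correspondences.
\end{theorem}

\begin{proposition}\label{prop:char}
The series $\ch K=\sum_\bd\dim K_\bd\cdot y^{-\omega-\bd}$ satisfies \eqref{eqn:char}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:proper}, \ref{prop:smooth} and Theorem \ref{thm:act}, it remains to apply Proposition \ref{prop:criterion}. Formula \eqref{eqn:psi} shows that $\psi_i^+(\infty)$ acts on $K_\bd$ by $q^{-(\alpha_i,\omega+\bd)}$. So $K_\bd$ has weight $-\omega-\bd$, and \eqref{eqn:char} is Proposition \ref{prop:char}.

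For \eqref{eqn:growth}, recall that $E$ has total dimension $h$. A chain of non-zero proper subrepresentations therefore has at most $h-1$ distinct terms. The variety $\Fl$ does not depend on the number of times each term is repeated, so only finitely many varieties occur. By \eqref{eqn:degree}, each occurrence of a term contributes at least $1$ to $\partial(\bd)$. The required bound follows from Proposition \ref{prop:gen}.
\end{proof}

\section{Geometric correspondences}\label{sec:corr}

\subsection{}
Let $i\in I$ and $\bd^+=\bd^-+\alpha_i$, and write $d^\pm=\partial(\bd^\pm)$. The \textbf{Hecke correspondence} $\fZ_i$ parametrizes pairs $\F^+\subset\F^-$, with $\F^\pm\in\M_{\bd^\pm}$, whose quotient has length one and is supported at the vertex $i$ and the point $0\in\PP^1$. Let $p^\pm:\fZ_i\to\M_{\bd^\pm}$ be the projections. The line bundle $\cL=q^{\varepsilon_i}\F_i^-/\F_i^+$ fits in an exact sequence:
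\begin{equation}\label{eqn:exact}
0\to q^{-2}\cL\to\W_i^+\to\W_i^-\to\cL\to0 .
\end{equation}
There are two ways to describe $\fZ_i$.
\begin{itemize}
\item Over $\M_{\bd^-}$, take the projective bundle of quotients $\W_i^-\to\cL$. Then $\fZ_i$ is the locus where the compositions $q\W_j\to\W_i^-\to\cL$ vanish, for all arrows $j\to i$.
\item Over $\M_{\bd^+}$, take the projective bundle of lines $q^{-2}\cL\subset\W_i^+$. Then $\fZ_i$ is the locus where the compositions $q^{-2}\cL\to\W_i^+\to q^{-1}\W_j$ vanish, for all arrows $i\to j$.
\end{itemize}
Since $\partial_i=\delta_i-\sum_{j\to i}\delta_j=\sum_{i\to j}\delta_j-\delta_i$, both descriptions have expected dimension $d^++d^--1$. As $i$ is a source or a sink, one of them involves no equations. So $\fZ_i$ is smooth of this dimension (or empty), and in both descriptions its structure sheaf is resolved by the Koszul complex.

\begin{proof}[Proof of Theorem \ref{thm:act}]
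Combining \eqref{eqn:exact}, the Koszul resolutions, and the formula for push-forward from a projective bundle, we obtain:
\begin{align*}
p^-_*\big(\cL^k\cdot p^{+*}\overline\varphi\big)&=\overline{\sum_r w_{ir}^k\,\frac{\prod_{j\to i}\prod_s(1-qw_{js}/w_{ir})}{\prod_{s\ne r}(1-w_{is}/w_{ir})}\,D_{ir}^{-1}\varphi}\\
p^+_*\big(\cL^k\cdot p^{-*}\overline\varphi\big)&=\overline{\sum_r(q^2w_{ir})^k\,\frac{\prod_{i\to j}\prod_s(1-qw_{ir}/w_{js})}{\prod_{s\ne r}(1-w_{ir}/w_{is})}\,D_{ir}\varphi}.
\end{align*}
The first sum is the one in \eqref{eqn:e}. The fraction in the second sum equals the one in \eqref{eqn:f}, times $\pm w_{ir}^{\partial_i}$, times a monomial in $q$ and the $\kappa_j$. On a given $\M_\bd$, such a monomial is a scalar. Hence there are scalars $c,c'\in\C(q)$, depending only on $i$ and $\bd^\pm$, such that:
\[
e_{i,k}=c\,p^-_*\big(\cL^k\cdot p^{+*}(-)\big),\qquad f_{i,k}=c'\,p^+_*\big(\cL^{k-\partial_i}\cdot p^{-*}(-)\big)
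\]
act on tautological classes as required. We let $\psi_i^\pm(z)$ act by multiplication by the image of \eqref{eqn:psi}. The relations of $U_q(L\g)$ are homogeneous and hold on $\Lambda$, by Subsection \ref{sub:gklo}. By Proposition \ref{prop:gen}, they hold on $K$, and the action is unique.
\end{proof}

\subsection{}
To prove Theorem \ref{thm:ic}, we will bound the dimension of the correspondence $\M_\bd\times_{\cZ_\bm}\M_\bd$. We begin with the fiber of $\pi$ over the fixed point $o$.

\begin{proposition}\label{prop:central}
If $d>0$, then $\dim\pi^{-1}(o)\le d-1$.
\end{proposition}

\begin{proof}
Grade the tangent space at a fixed point $E_\bullet$ by powers of $x$. The contraction of Subsection \ref{sub:fixed} shrinks the directions of negative degree. Since $\pi^{-1}(o)$ is proper, its points also have limits under the opposite flow. So it is covered by Bia\l ynicki-Birula strata whose tangent spaces are the parts of degree $\ge0$.

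Let $C_k\subset C=C(E,E)$ be the subcomplex of maps which send $E_j$ to $E_{j+k}$ for all $j$. The \v Cech complex of the standard cover of $\PP^1$ shows that, for $k\ge0$, the degree $k$ part of $R\Gamma(C(\F,\F)(-\infty))[1]$ is $C/C_k$. Since obstructions vanish, the tangent space has dimension $\chi(C/C_k)$ in degree $k$. With $b_j=\dim(E_j/E_{j-1})$, we have:
\[
\sum_{k\ge0}\chi(C/C_k)=\sum_{j<j'}(j'-j)\langle b_j,b_{j'}\rangle=\sum_j\langle\dim E_j,\delta-\dim E_j\rangle .
\]
By \eqref{eqn:defect} and \eqref{eqn:degree}, this equals $d-\sum_j\langle\dim E_j,\dim E_j\rangle$. As $d>0$, some $E_j$ is non-zero and proper, so the last sum is at least $1$.
\end{proof}

\begin{proposition}\label{prop:steinberg}
The complement of the diagonal in $\M_\bd\times_{\cZ_\bm}\M_\bd$ has dimension less than $2d$.
\end{proposition}

\begin{proof}
If $d=0$, then $\M_\bd$ is at most a point, so assume $d>0$. We distinguish two cases, according to the ratio $(F_1:F_2:F_3)$.

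Suppose first that the ratio is constant, so $F_1=F_2=F_3$, and that this polynomial has $k\ge1$ distinct roots. Such points of $\cZ_\bm$ form a set of dimension at most $k$. By Proposition \ref{prop:open}, any $\F$ above one of them is a modification of $E\otimes\cO$ at the $k$ roots. After a translation, the modification at a root of multiplicity $d'$ is a point of $\pi^{-1}(o)$ in one of the finitely many Laumon spaces of dimension $2d'$. By Proposition \ref{prop:central}, the fiber of $\pi$ has dimension at most $d-k$. So the pairs in question form a set of dimension at most $k+2(d-k)<2d$.

Now let $\F\ne\F'$ be a pair with non-constant ratio. The isomorphism $(\star)$ fails to extend at $k\ge1$ points $z_1,\dots,z_k$. The relative position at $z_s$ is a non-zero coweight $\lambda_s$ of $[G,G]$. Fix the $z_s$ and the $\lambda_s$. Deformations of the pair which keep these relative positions are governed by the intersection of $C(\F,\F)$ and $C(\F',\F')$ inside their common generic fiber. If $\T'$ denotes the cokernel of this complex, then the Zariski tangent space is $H^0(\T'(-\infty))$. The sheaf $\T'$ has rank $1$ and degree $2d-\sum_s\Delta(\lambda_s)$, where:
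\[
\Delta(\lambda)=\frac12\sum_{i\to j}\sum_{r,s}|\lambda_{ir}-\lambda_{js}|-\frac12\sum_i\sum_{r,s}|\lambda_{ir}-\lambda_{is}|,\qquad\lambda_{01}=0 .
\]
This is the exponent in the monopole formula of Cremonesi, Hanany and Zaffaroni (see \cite{BFN}). Let $\beta_l\in\Z^{\widehat I}$ count the entries of $\lambda$ which are $\ge l$. Then:
\[
\Delta(\lambda)=-\frac12\sum_l(\beta_l,\delta-\beta_l)=\sum_l\langle\beta_l,\beta_l\rangle .
\]
A non-zero coweight of $[G,G]$ has both positive and negative entries. So $\beta_0$ and $\beta_1$ lie strictly between $0$ and $\delta$, and $\Delta(\lambda)\ge2$. Thus $\deg\T'\le2d-2k$.

It remains to bound $h^1(\T'(-\infty))$. Near $z_s$, choose trivializations in which the isomorphism $(\star)$ is $(x-z_s)^{\lambda_s}$. Then $C^1(\F,\F)\cap C^1(\F',\F')$ is a direct sum of ideals, and these are preserved by vector fields which vanish at $z_s$. Differentiating the arrows of $\F$ therefore defines a map:
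\[
T_{\PP^1}(-z_1-\dots-z_k)\longrightarrow\T'/\text{torsion},
\]
which is independent of the trivializations. It is non-zero because the ratio is not constant. So $\T'/\text{torsion}$ has degree at least $2-k$, and $h^1(\T'(-\infty))\le\max(0,k-2)$. If we now let the $z_s$ vary, we obtain a set of dimension at most:
\[
k+(2d-2k)+\max(0,k-2)<2d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ic}]
Let $r>0$. By Proposition \ref{prop:steinberg}, the locus in $\cZ_\bm$ where the fiber of $\pi$ has dimension $\ge r$ has dimension less than $2d-2r$. Together with Propositions \ref{prop:proper} and \ref{prop:smooth}, this says that $\pi$ is a small resolution. Hence $IH^*(\cZ_\bm)\cong H^*(\M_\bd)$. By Proposition \ref{prop:gen}, this group lies in even degrees and has dimension $\dim K_\bd$. Finally, the proof of Theorem \ref{thm:main} shows that $\ch K=\ch L$.
\end{proof}

\section{Appendix}

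\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Twist $V$ by the braid group automorphism which corresponds to the change of positive system in Subsection \ref{sub:tame}. The right-hand side of \eqref{eqn:char} is anti-invariant under the stabilizer of $\omega$. So its quotient by $R$, a finite combination of characters of Verma modules, has finitely many terms of each defect. It follows that this quotient is $\ch V$. In particular, the weights of $V$ are $\le-\omega$, and $\dim V_0=1$.

Thus $\ch V$ is a sum of characters of irreducible highest weight $U_q(\g)$--modules. Each of these specializes at $q=1$ to a highest weight $\g$--module. So $\ch V$ is a sum of characters of irreducible $\g$--modules $L(\mu)$, with non-negative coefficients. It suffices to show that only $\mu=-\omega$ occurs.

Suppose $L(\mu)$ occurs. By \eqref{eqn:char}, we have $\mu+\rho=\sigma(\rho-\omega)$ for some $\sigma\in W$. As $s_*$ fixes $\rho-\omega$, we may assume $\sigma s_*<\sigma$. By \eqref{eqn:growth}, the module $L(\mu)$ is finite-dimensional in each defect, so $(\mu+\rho,\alpha_k')>0$ for all $k\ne*$. Hence $s_k\sigma>\sigma$ for all $k\ne*$.

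The module $L(\mu)$ is the translation of $L(\sigma\rho-\rho)$ to the wall, and so the two have the same Gelfand--Kirillov dimension. By \eqref{eqn:growth}, this dimension is at most $h-1$, which is half the dimension of the minimal nilpotent orbit. We now use a standard consequence of the correspondence between two-sided cells and special nilpotent orbits \cite{BV}, \cite[Proposition 3.8]{L1}: in simply laced type, if $\sigma\ne1$ and $L(\sigma\rho-\rho)$ has Gelfand--Kirillov dimension at most $h-1$, then $\sigma$ has a unique reduced expression.

Such an expression follows a path without backtracking in the Dynkin diagram. In our case, the path begins and ends at $*$. Since the diagram is a tree, $\sigma=s_*$, and so $\mu=-\omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:char}]
We regard $y$ as a point of the maximal torus of the simply connected group of $\g$, so $y^\delta=1$. By \eqref{eqn:degree} and Proposition \ref{prop:gen}:
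\[
\ch K=y^{-\omega}\sum_{l\ge0}Z_l,\qquad Z_l=\int_{0\ne M_1\subset\dots\subset M_l\ne E}y^{\dim M_1+\dots+\dim M_l},
\]
where the integral over chains of subrepresentations is with respect to Euler characteristic. Take $y=y_0s^\omega$ with $y_0$ generic and $|s|\gg0$. Then $y$ is regular, and $|y^{\dim M}|<1$ for all $0\ne M\subsetneq E$. The series $Z=\sum Z_l$ converges absolutely, as it is a finite sum of products of geometric series.

\medskip\noindent\emph{Step 1: the Hall algebra.}
Let $\widehat{\mathfrak n}\subset\g[t]$ be the positive nilpotent subalgebra of the affine Lie algebra, with Chevalley generators $e_i$, $i\in\widehat I$. Constructible functions on representations form an algebra under the product:
\[
(\varphi*\varphi')(M)=\int_{M'\subset M}\varphi(M')\,\varphi'(M/M').
\]
By a theorem of Schofield and Lusztig \cite[Section 10]{L2}, there is a homomorphism from $U(\widehat{\mathfrak n})$ to this algebra which sends $e_i$ to the characteristic function of the simple representation at $i$. We write $a(E)$ for the value at $E$ of the image of $a$. It only depends on the weight $\delta$ component $a_\delta$. In the completion of $U(\widehat{\mathfrak n})$, set:
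\[
g=\prod_{i\text{ sink}}\exp(e_i)\prod_{i\text{ source}}\exp(e_i).
\]
Every representation has exactly one subrepresentation supported on the sinks with quotient supported on the sources. So $g$ maps to the constant function $1$. Therefore, the element:
\[
g^{(m)}=y^m(y^{-1}g)^m=(y^{m-1}gy^{1-m})\cdots(ygy^{-1})\,g
\]
counts chains of $m-1$ subrepresentations, with the same weights as $Z_l$. Removing the terms equal to $0$ or $E$ from such a chain, we find:
\begin{equation}\label{eqn:limit}
g^{(m)}(E)=\sum_{l<m}(m-l)Z_l,\qquad\text{hence}\qquad Z=\lim_{m\to\infty}\frac{g^{(m)}(E)}m .
\end{equation}

\medskip\noindent\emph{Step 2: diagonalization.}
Since $y$ is regular, we may remove the real root components of $y^{-1}g$ by conjugation, one height at a time. This gives $u\in\exp(\widehat{\mathfrak n})$ in the completion, and elements $H_k$ of the Cartan subalgebra $\h\subset\g$, such that:
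\begin{equation}\label{eqn:diag}
y^{-1}g=u\cdot y^{-1}\exp(H_1t+H_2t^2+\dots)\cdot u^{-1}.
\end{equation}
Taking the $m$--th power and the weight $\delta$ component, we get:
\[
g^{(m)}_\delta=mH_1t+\sum_{0\le\beta\le\delta}y^{m\beta}\,u_\beta\,(u^{-1})_{\delta-\beta}.
\]
When we evaluate at $E$, only dimension vectors $\beta$ of subrepresentations contribute, so the sum stays bounded as $m\to\infty$. By \eqref{eqn:limit}, $Z=(H_1t)(E)$.

Let $0<\beta<\delta$ be a root of defect $0$. Then $\beta^\vee t$ is a commutator of elements of weights $\beta$ and $\delta-\beta$. Since $E$ has no subrepresentation of either dimension, $(\beta^\vee t)(E)=0$. These coroots span the kernel of $\omega$ in $\h$. So the functional $H\mapsto(Ht)(E)$ is a multiple of $\omega$, and:
\begin{equation}\label{eqn:xi}
\ch K=\text{const}\cdot\omega(\xi),\qquad\text{where}\quad\xi(y)=y^{-\omega}H_1\in\h .
\end{equation}

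\medskip\noindent\emph{Step 3: traces.}
Let $V_k$ be the $k$--th fundamental representation of $\g$, and $\chi_k$ its character. Take the trace of \eqref{eqn:diag} in $V_k^*[[t]]$, and compare the coefficients of $t$:
\begin{equation}\label{eqn:trace}
\tr_{V_k^*}(y^{-1}H_1)=\tr_{V_k^*}(y^{-1}g_\delta)\big|_{t=1},\qquad g_\delta=\prod_{i\text{ sink}}\frac{e_i^{\delta_i}}{\delta_i!}\prod_{i\text{ source}}\frac{e_i^{\delta_i}}{\delta_i!}.
\end{equation}
By \eqref{eqn:defect}, the second product raises weights by $2\omega$. So a weight $\mu$ contributes to the trace only if $\mu$ and $\mu+2\omega$ are both weights of $V_k^*$. Both then have length at most $|\omega_k|$. Now $\omega=\omega_*$ is strictly longer than all the other fundamental weights:
\[
\begin{array}{c|cccc}
&D_n&E_6&E_7&E_8\\\hline
|\omega_*|^2&n-2&6&12&30\\
\max_{k\ne*}|\omega_k|^2&\max(n-3,n/4)&10/3&15/2&20
\end{array}
\]
Hence only $k=*$ and $\mu=-\omega$ contribute. (The special role of the branch vertex is familiar from the spectral curves of relativistic Toda lattices, see \cite{Br}.) If we view $\xi$ as a vector field on the torus, then \eqref{eqn:trace} says that:
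\begin{equation}\label{eqn:field}
\xi\cdot\chi_k=0\quad\text{for }k\ne*,\qquad\xi\cdot\chi_*=\text{const}.
\end{equation}

\medskip\noindent\emph{Step 4: solving for $\xi$.}
The Jacobian of the fundamental characters is the Weyl denominator $R$ \cite[Section 8]{S}. So \eqref{eqn:field} determines $\xi$ as a $W$--invariant rational vector field. By Cramer's rule, $R\xi=\sum_\mu\eta_\mu y^\mu$ is an anti-invariant Laurent polynomial with coefficients $\eta_\mu\in\h$, in which all exponents satisfy:
\[
\mu\le\sum_{k\ne*}\omega_k=\rho-\omega .
\]
Let $\mu$ be dominant with $\eta_\mu\ne0$. If $s_k$ fixes $\mu$, then $s_k\eta_\mu=-\eta_\mu$, so $\eta_\mu$ is a multiple of $\alpha'_k$. This can happen for at most one $k$. Hence $\mu=\rho-\omega_k+\nu$ for some $k$ and some dominant $\nu$. Then $\omega+\nu\le\omega_k$, and so $|\omega+\nu|\le|\omega_k|$. By the table above, this forces $k=*$ and $\nu=0$. We conclude that:
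\[
R\xi=\text{const}\cdot\sum_{\sigma\in W}(-1)^\sigma\,\sigma(\alpha'_*)\,y^{\sigma(\rho-\omega)}.
\]
Together with \eqref{eqn:xi}, this proves \eqref{eqn:char} up to a constant factor. The coefficient of $y^{\rho-\omega}$ is $1$ on both sides of \eqref{eqn:char}, since the only chain of defect $0$ is the empty one. So the factor is $1$.
\end{proof}

\end{document}
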